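\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsfonts, cite}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\leg}[1]{\left(\frac{#1}{3}\right)}
\newcommand{\qed}{{\hfill$\square$}\medskip}

\begin{document}

\begin{center}
{\Large\bf A short proof of a congruence on sums of\\[4pt] central $q$-binomial coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
We give a short, self-contained proof of the congruence for $\sum_{k=0}^{n-1}q^k{2k\brack k}$ modulo $\Phi_n(q)^2$ that was conjectured by Guo and proved by Liu and Petrov. The sum is the value at $a=1$ of a polynomial in $a$ whose values at $q^{-n}$ and $q^{-2n}$ are signed powers of $q$ or zero. The congruence follows by taking a second difference. We also recover the other two $q$-congruences of Liu and Petrov as consequences.

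\vskip 2mm
\noindent{\it MR Subject Classifications}: 11B65, 11A07, 05A10

\section{Introduction}
Partial sums of the central binomial coefficients have remarkable arithmetic properties. A basic example, found by Sun and Tauraso \cite{st} in 2011, is
\begin{align}
\sum_{k=0}^{p-1}{2k\choose k}\equiv \leg{p}\pmod{p^2}.\label{a-1}
\end{align}
Here $p\ge 5$ is a prime and $\leg{\cdot}$ is the Legendre symbol. Two relatives of \eqref{a-1}, due to Apagodu and Zeilberger \cite{az} and to Sun and Zhao \cite{sz} respectively, are
\begin{align}
\sum_{i=0}^{p-1}\sum_{j=0}^{p-1}{i+j\choose i}^2\equiv \leg{p}
\quad\text{and}\quad
\sum_{k=1}^{p-1}\leg{k}\frac{(-1)^k}{k}\equiv 0\pmod{p}.\label{a-2}
\end{align}

In 2012, Tauraso \cite[Corollary 4.3]{tauraso} obtained a $q$-analogue of \eqref{a-1} modulo a cyclotomic polynomial, and Guo \cite[Conjecture 4.1]{guo} later predicted its extension to the square of that polynomial. Liu and Petrov \cite{lp} confirmed the prediction and gave $q$-analogues of both congruences in \eqref{a-2}. Their theorem has since been applied to $q$-Catalan numbers in \cite{liu,at}.

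The proof in \cite{lp} is the only one we know of, and it has two substantial ingredients. One is a transformation of the sum, which Tauraso \cite[Theorem 4.2]{tauraso} established with the $q$-Zeilberger algorithm. The other is the evaluation of a $q$-harmonic sum at roots of unity, which takes a separate calculation for each residue of $n$ modulo $3$. The proof given here needs neither ingredient.

We use the following notation. Put $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ and $[k]_q=(1-q^k)/(1-q)$. For integers $M,k\ge 0$ let
\begin{align*}
{M\brack k}={M\brack k}_q=\prod_{i=1}^{k}\frac{1-q^{M+1-i}}{1-q^i},
\end{align*}
which vanishes for $k>M$, and let ${M\brack k}=0$ if $M$ or $k$ is negative. Write $\Phi_n(q)$ for the $n$th cyclotomic polynomial. For rational functions $A$ and $B$, the congruence $A\equiv B\pmod{\Phi_n(q)^r}$ means that the reduced denominator of $(A-B)/\Phi_n(q)^r$ is coprime to $\Phi_n(q)$. When $A,B\in\mathbb{Z}[q]$, this is ordinary divisibility in $\mathbb{Z}[q]$, since $\Phi_n(q)$ is monic. A term containing a vanishing Legendre symbol is read as $0$; in all other terms the exponents of $q$ are integers.

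Our starting point is an exact evaluation.

\begin{thm}\label{t-1}
Let $n$ and $m$ be positive integers with $n\le m\le 2n$. Then
\begin{align}
\sum_{k=0}^{n-1}q^k\frac{(q^{k+1-m};q)_k}{(q;q)_k}
=(-1)^{m-1}\leg{m}q^{-\frac{(m-1)(m-2)}{6}}.\label{a-3}
\end{align}
\end{thm}

This is a rewriting of a known identity of Ekhad and Zeilberger \cite{ez} (see also \cite[Theorem 4.1]{tauraso}), and we include its brief proof. The two extreme cases $m=n$ and $m=2n$ together yield the main theorem of Liu and Petrov.

\begin{thm}[{\cite[Theorem 1.2]{lp}}]\label{t-2}
Let $n$ be a positive integer. Then
\begin{align}
\sum_{k=0}^{n-1}q^k{2k\brack k}\equiv \leg{n}q^{\frac{n^2-1}{3}}\pmod{\Phi_n(q)^2}.\label{a-4}
\end{align}
\end{thm}

Inserting a parameter and specializing it to powers of $q^n$ is the idea behind the creative microscoping of Guo and Zudilin \cite{gz}. The termwise comparison of the case $m=n$ with \eqref{a-4}, modulo $\Phi_n(q)$, is already in \cite[Lemma 3.3]{tauraso}. What we add is the observation that the same truncated sum can also be evaluated at $m=2n$, and that this supplies the second factor $\Phi_n(q)$.

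The $q$-analogues of \eqref{a-2} both follow from Theorem \ref{t-2}. In particular, the $q$-harmonic congruence, from which Theorem \ref{t-2} was derived in \cite{lp}, now becomes a corollary of it.

\begin{thm}[{\cite[Theorem 1.3]{lp}}]\label{t-3}
Let $n$ be a positive integer. Then
\begin{align}
\sum_{i=0}^{n-1}\sum_{j=0}^{n-1}q^{j^2+i+j}{i+j\brack i}^2\equiv \leg{n}q^{\frac{n^2-1}{3}}\pmod{\Phi_n(q)^2}.\label{a-5}
\end{align}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{lp}}]\label{t-4}
Let $n$ be a positive integer. Then, modulo $\Phi_n(q)$,
\begin{align}
\sum_{k=1}^{n-1}\leg{k}\frac{(-1)^k}{[k]_q}q^{\frac{k}{3}\left(k-\leg{k}\right)-\frac{(k-1)(k-2)}{6}}
\equiv \leg{n}\frac{\leg{n}-n}{6}q^{\frac{n^2-1}{3}}(1-q).\label{a-6}
\end{align}
\end{thm}

Sections 2 and 3 contain the entire proof of the main theorem. The two consequences are derived in Sections 4 and 5.

\section{Proof of Theorem \ref{t-1}}
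Recall the $q$-Pascal rules, valid for all integers $(M,k)\ne(0,0)$:
\begin{align}
{M\brack k}=q^k{M-1\brack k}+{M-1\brack k-1}={M-1\brack k}+q^{M-k}{M-1\brack k-1}.\label{b-1}
\end{align}
For $m\ge 0$, set
\begin{align*}
G_m(q)=\sum_{k\ge 0}(-1)^kq^{\binom{k}{2}}{m-1-k\brack k},\qquad
H_m(q)=\sum_{k\ge 0}(-1)^kq^{\binom{k+1}{2}}{m-1-k\brack k}.
\end{align*}
Apply the first rule to $G_m$ and the second to $H_m$, and shift $k\to k+1$ in the sums with lower index $k-1$. For $m\ge 2$ this gives
\begin{align*}
G_m=H_{m-1}-H_{m-2},\qquad H_m=H_{m-1}-q^{m-2}G_{m-2}.
\end{align*}
(These are special cases of Cigler's $q$-Fibonacci recurrences \cite[(2.2), (2.3)]{cigler}.) Hence $G_{m+3}=H_{m+2}-H_{m+1}=-q^mG_m$ for $m\ge 0$. Since $G_0=0$ and $G_1=G_2=1$, induction shows that
\begin{align}
G_m(q)=(-1)^{m-1}\leg{m}q^{\frac{(m-1)(m-2)}{6}}.\label{b-2}
\end{align}

Now let $n\le m\le 2n$. For $0\le k\le n-1$ we have $m-1-k\ge 0$, so
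\begin{align*}
q^k\frac{(q^{k+1-m};q)_k}{(q;q)_k}
=\prod_{i=1}^k(-q^{1-i})\frac{1-q^{-(m-k-i)}}{1-q^{-i}}
=(-1)^kq^{-\binom{k}{2}}{m-1-k\brack k}_{q^{-1}}.
\end{align*}
For $k\ge n$ the last $q$-binomial coefficient vanishes, because $m-1-k<k$. The sum in \eqref{a-3} is therefore $G_m(q^{-1})$, and \eqref{b-2} gives its value.
\qed

\section{Proof of Theorem \ref{t-2}}
Consider the following polynomial in $a$:
\begin{align*}
F(a)=\sum_{k=0}^{n-1}q^k\frac{(aq^{k+1};q)_k}{(q;q)_k}=\sum_{j=0}^{n-1}c_j(q)a^j.
\end{align*}
The left-hand side of \eqref{a-4} is $F(1)$. The denominators of the $c_j(q)$ divide $(q;q)_{n-1}$, which is coprime to $\Phi_n(q)$. Therefore
\begin{align}
F(1)-2F(q^{-n})+F(q^{-2n})=\sum_{j=0}^{n-1}c_j(q)(1-q^{-nj})^2\equiv 0\pmod{\Phi_n(q)^2}.\label{c-1}
\end{align}

Put
\begin{align*}
R=\leg{n}q^{\frac{n^2-1}{3}},\qquad u=(-1)^{n-1}q^{-\binom{n}{2}}.
\end{align*}
Theorem \ref{t-1} with $m=n$ and $m=2n$, together with $\leg{2n}=-\leg{n}$, gives
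\begin{align*}
F(q^{-n})&=(-1)^{n-1}\leg{n}q^{-\frac{(n-1)(n-2)}{6}}=Ru,\\
F(q^{-2n})&=\leg{n}q^{-\frac{(n-1)(2n-1)}{3}}=Ru^2.
\end{align*}
If $\zeta$ is a primitive $n$th root of unity, then $\zeta^{\binom{n}{2}}=\prod_{j=0}^{n-1}\zeta^j$ is the product of the roots of $x^n-1$, namely $(-1)^{n-1}$. Thus $u\equiv 1\pmod{\Phi_n(q)}$, and \eqref{c-1} becomes
\begin{align*}
F(1)\equiv 2Ru-Ru^2=R-R(1-u)^2\equiv R\pmod{\Phi_n(q)^2}.
\end{align*}
This is \eqref{a-4}.
\qed

\section{Proof of Theorem \ref{t-3}}
This deduction is the one in \cite[Section 4]{lp}. If $0\le i,j\le n-1$ and $i+j\ge n$, then $\Phi_n(q)$ divides $(q;q)_{i+j}$ but not $(q;q)_i(q;q)_j$, so it divides ${i+j\brack i}$. Modulo $\Phi_n(q)^2$, only the terms with $k=i+j\le n-1$ remain in \eqref{a-5}. By the $q$-Chu--Vandermonde formula \cite[(3.3.10)]{andrews}, they add up to
\begin{align*}
\sum_{k=0}^{n-1}q^k\sum_{j=0}^kq^{j^2}{k\brack j}^2=\sum_{k=0}^{n-1}q^k{2k\brack k},
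\end{align*}
and Theorem \ref{t-2} applies.
\qed

\section{Proof of Theorem \ref{t-4}}
We run the reduction of \cite[Section 3]{lp} backwards. It rests on Tauraso's identity \cite[Theorem 4.2]{tauraso}
\begin{align}
\sum_{k=0}^{n-1}q^k{2k\brack k}=\sum_{k=1}^{n}\leg{k}q^{e(k)}{2n\brack n+k},
\qquad e(k)=\frac{2k^2-k\leg{k}-1}{3},\label{e-1}
\end{align}
which we first prove by telescoping.

Write $b_j={2n\brack n+j}$ and
\begin{align*}
D_{n,j}={2n\brack n+j}-q^{2j+1}{2n\brack n+j+1}.
\end{align*}
Pairing the terms $k=3s+1$ and $k=3s+2$ turns the right-hand side of \eqref{e-1} into $T_n=\sum_{s\ge 0}q^{6s^2+3s}D_{n,3s+1}$. Two applications of \eqref{b-1} give
\begin{align*}
{2n+2\brack n+1+j}-b_j=q^{n+1-j}b_{j-1}+q^{2n+1}b_j+q^{n+1+j}b_{j+1}.
\end{align*}
Using this for $j$ and $j+1$, we find
\begin{align*}
D_{n+1,j}-D_{n,j}&=q^{n+1-j}b_{j-1}-q^{n+3j+3}b_{j+2}\\
&\quad+q^{n+j+1}\left((1-q^{n+j+1})b_{j+1}-(1-q^{n-j})b_j\right),
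\end{align*}
and the second line vanishes by the product formula for $b_j$. Consequently,
\begin{align*}
T_{n+1}-T_n=q^n\sum_{s\ge 0}\left(q^{6s^2}b_{3s}-q^{6(s+1)^2}b_{3s+3}\right)=q^n{2n\brack n}.
\end{align*}
Since $T_0=0$, this proves \eqref{e-1}.

Both sides of \eqref{a-6} are zero for $n=1$, so let $n\ge 2$. Keep $R$ and $u$ as in Section 3. For $1\le k\le n-1$, the congruences $q^n\equiv u\equiv 1\pmod{\Phi_n(q)}$ give
\begin{align*}
{2n-1\brack n-k}=\prod_{i=1}^{n-k}\frac{1-q^{2n-i}}{1-q^i}
\equiv(-1)^{n-k}q^{-\binom{n-k+1}{2}}\equiv(-1)^{k-1}q^{-\binom{k}{2}}\pmod{\Phi_n(q)},
\end{align*}
and hence
\begin{align}
{2n\brack n+k}=\frac{1-q^{2n}}{1-q^{n+k}}{2n-1\brack n-k}
\equiv 2(q^n-1)\frac{(-1)^kq^{-\binom{k}{2}}}{1-q^k}\pmod{\Phi_n(q)^2}.\label{e-2}
\end{align}
With the integer $t=\left(n-\leg{n}\right)/3$, the term $k=n$ on the right of \eqref{e-1} is
\begin{align}
Rq^{nt}\equiv R+tR(q^n-1)\pmod{\Phi_n(q)^2}.\label{e-3}
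\end{align}

Let $L$ be the left-hand side of \eqref{a-6}; the exponent of $q$ in its $k$th term equals $e(k)-\binom{k}{2}$. Inserting \eqref{e-2} and \eqref{e-3} into \eqref{e-1} and applying Theorem \ref{t-2}, we arrive at
\begin{align*}
(q^n-1)\left(tR+\frac{2L}{1-q}\right)\equiv 0\pmod{\Phi_n(q)^2}.
\end{align*}
As $\Phi_n(q)$ divides $q^n-1$ exactly once, $L\equiv -tR(1-q)/2\pmod{\Phi_n(q)}$, which is \eqref{a-6}.
\qed

\begin{thebibliography}{99}
\small \setlength{\itemsep}{-.8mm}

\bibitem{at}T. Amdeberhan and R. Tauraso, Congruences for sums of MacMahon's $q$-Catalan polynomials, arXiv:2406.12332.

\bibitem{andrews}G.E. Andrews, The Theory of Partitions, Cambridge University Press, Cambridge, 1998.

\bibitem{az}M. Apagodu and D. Zeilberger, Using the ``freshman's dream'' to prove combinatorial congruences, Amer. Math. Monthly 124 (2017), 597--608.

\bibitem{cigler}J. Cigler, $q$-Lucas polynomials and associated Rogers--Ramanujan type identities, arXiv:0907.0165.

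\bibitem{ez}S.B. Ekhad and D. Zeilberger, The number of solutions of $X^2=0$ in triangular matrices over $GF(q)$, Electron. J. Combin. 3 (1996), \#R2.

\bibitem{guo}V.J.W. Guo, Proof of a $q$-congruence conjectured by Tauraso, Int. J. Number Theory 15 (2019), 37--41.

\bibitem{gz}V.J.W. Guo and W. Zudilin, A $q$-microscope for supercongruences, Adv. Math. 346 (2019), 329--358.

\bibitem{liu}J.-C. Liu, On a congruence involving $q$-Catalan numbers, C. R. Math. Acad. Sci. Paris 358 (2020), 211--215.

\bibitem{lp}J.-C. Liu and F. Petrov, Congruences on sums of $q$-binomial coefficients, Adv. in Appl. Math. 116 (2020), Art. 102003; arXiv:1902.03851.

\bibitem{st}Z.-W. Sun and R. Tauraso, On some new congruences for binomial coefficients, Int. J. Number Theory 7 (2011), 645--662.

\bibitem{sz}Z.-W. Sun and L.-L. Zhao, Some curious congruences modulo primes, J. Number Theory 130 (2010), 930--935.

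\bibitem{tauraso}R. Tauraso, $q$-Analogs of some congruences involving Catalan numbers, Adv. in Appl. Math. 48 (2012), 603--614. Our references are to the version arXiv:0905.3816.

\end{thebibliography}
\end{document}
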